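\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\len}{\mathsf{len}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sP}{\mathsf P}
\newcommand{\hmu}{\hat\mu}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\bom}{\bar\omega}
\newcommand{\eps}{\varepsilon}

\title{Compressing Tabular Data in Polynomial Time\\ without Recovering the Latents}
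\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A table can be modeled by giving independent latent classes to its $m$ rows and $n$ columns and drawing the entries independently given the classes. Montanari and Weiner showed that spectral clustering compresses such a table to its entropy, provided the classes are not rare and are separated well enough to be recovered exactly.

We remove these hypotheses. For a fixed alphabet and a fixed number of classes, we give a deterministic polynomial-time compressor whose expected length exceeds the entropy by $O(\sqrt{mn})$ bits, for all $m,n$ and all values of the parameters. Under the planted clique conjecture this order is optimal among polynomial-time compressors for square tables. Under its bipartite version it is optimal whenever $m$ and $n$ are polynomially related. With unlimited computation, $O(\log mn)$ bits suffice. For stochastic block models on $n$ vertices we obtain redundancy $O(n)$ in polynomial time, which is again optimal under the planted clique conjecture.
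\end{abstract}

\section{Introduction}

The redundancy of a lossless code is the excess of its expected length over the entropy of the source. For sources with finitely many unknown parameters, it can usually be made logarithmic in the size of the data by sending the parameters and then coding with the likelihood. For a table with latent row and column classes, the likelihood is a sum over exponentially many labelings. We ask how much redundancy remains when the code must be computed efficiently.

Montanari and Weiner \cite{MW23} estimate the classes by spectral clustering, transmit them, and compress each block of the table separately. Their main result, Theorem 5.8, assumes that all class probabilities are bounded below, that a matrix of block means has a sufficiently large least singular value, and that the block variances satisfy further bounds. These conditions ensure exact recovery of the classes. For the best base compressors they consider, the stated redundancy per entry is of order $\log(m\wedge n)/(m\wedge n)$; see also Remark \ref{rem:exact}.

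We prove a redundancy per entry of order $1/\sqrt{mn}$ with no hypothesis on the parameters, and a matching conditional lower bound. Classes may be rare or indistinguishable, and entry probabilities may live on many different scales.

When $m\gg n$, the budget of $\sqrt{mn}$ bits is far less than one wasted bit per row, so we cannot afford to send row labels that the data do not determine. For $m\ge n$ we proceed as follows.
\begin{enumerate}
\item Divide the rows into two halves. From one half, compute a polynomial list of candidates for the column profile of each row class. A profile includes a measure of its own uncertainty.
\item Turn each candidate into $O(n)$ product distributions on rows.
\item Fit a mixture of these distributions to the other half. Transmit the best candidate, the mixture weights, and an arithmetic code of that half.
\item Exchange the two halves and repeat.
\end{enumerate}
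Step 1 uses the eigenvectors of a non-symmetric matrix. Its noise can be controlled by second moments alone, which is why no logarithm is lost on sparse tables. Step 2 corrects, to first order, the errors that step 1 cannot avoid.

Section \ref{sec:impl} describes the two components of the scheme, Section \ref{sec:model} the model, and Section \ref{sec:theory} the results. Section \ref{sec:disc} discusses what remains open.

\subsection{Related work}

Compression of stochastic block models was studied by Abbe \cite{Abb16}, and universal graph compression by Delgosha and Anantharam \cite{DA20}. Apart from \cite{MW23}, the closest work is that of Bhatt, Wang, Wang and Wang \cite{BWWW20}. They give a polynomial-time graph compressor that is optimal to first order. For edge probabilities of order $f=o(1)$, they bound the minimax redundancy between orders $\log(n^2f)$ and $n^2f$, and ask for the gap to be closed. Proposition \ref{prop:ideal} and Corollary \ref{cor:graphs} address this question with and without a constraint on time.

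Low-rank probability matrices with heterogeneous entries can be learned efficiently in $\ell_1$ \cite{HKKV16,JO20}. Coding requires relative entropy, and requires it for the mixture law of a row. Mixtures of product distributions can be learned from polynomially many samples \cite{FOS08}. For Gaussian mixtures with bounded means, Doss, Wu, Yang and Zhou \cite{DWYZ20} obtain the analogue of our rate by searching in a principal subspace, an idea we also use. He and Cheng have since reached the statistically optimal rate in that setting, as reported in \cite{DD26}. This does not conflict with our lower bound, whose instances have unbounded separation.

Several of our tools come from elsewhere. The benefit of asymmetry in spectral estimation appears in \cite{CCF21,BCN20}, and degree regularization in \cite{CCT12}. Controlling eigenvalues through the second moment of a characteristic polynomial is due to Bordenave, Chafa\"\i\ and Garc\'\i a-Zelada \cite{BCG22}; see \cite{HL25} for variance profiles and \cite{MR25} for non-asymptotic bounds. We apply it to the adjugate as well, in order to control eigenvectors. Filtering rows and returning a list are familiar from robust estimation \cite{CSV17}. The use of a compressor as a statistical test goes back to Yao \cite{Yao82}, and computational barriers for a related prediction problem appear in \cite{HJW24}.

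\subsection{Notations}

The alphabet $\cX$ and the set of classes $\cL$ are fixed, with $|\cX|\ge2$ and $k=|\cL|$. We put $N=mn$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $k$ and $|\cX|$ and may change from line to line. Lengths and entropies $H(\cdot)$ are in bits, and the relative entropy $\KL$ is in nats. We write $x_+=\max(x,0)$, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms.

\section{Implementation}\label{sec:impl}

By transposing the table, we assume $m\ge n$.

\subsection{Base compressor}\label{sec:base}

Let $\cF=[n]\times\cX$. A row $x\in\cX^n$ \emph{contains} the pair $(j,s)$ if $x_j=s$. A \emph{profile} consists of $\hmu\in[0,\infty)^{\cF}$, $\nu\in(0,\infty)^{\cF}$ and $\eta\in(0,1]$. Here $\hmu_f$ estimates the probability that a row of a given class contains $f$, and $\nu_f$ is an allowance for error. Set
\[
\tmu=\hmu+\eta\nu,\qquad t_f=\frac{\tmu_f}{\hmu_f+\nu_f}\in[\eta,1].
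\]
Order $\cF$ by increasing $t_f$, breaking ties lexicographically, and denote this order by $\prec$. Let $\cE_f$ be the set of rows whose first contained pair is $f$. These are product sets, and they partition $\cX^n$. Let $P_f$ be the product measure with weights $\tmu$, restricted to $\cE_f$ and normalized. If $\cE_f$ is empty, let $P_f$ be uniform.

Given one profile for each class, the base compressor fits a mixture of the resulting $kn|\cX|$ laws by maximum likelihood and uses it for arithmetic coding. The least reliable pairs come first in the order. The mixture weights learn the law of the first pair in a row, and the profile is trusted only for the later ones.

\subsection{Latent estimation}\label{sec:est}

The estimator receives the data and an \emph{advice string} of $C\log(2N)$ bits. The encoder tries every string, discards runs that are malformed or exceed the time bound, and keeps the shortest codeword. In the analysis we may therefore choose the advice as a function of the true parameters, the true labels and the data given to the estimator. The decoder does not need the advice, since the profiles are transmitted.

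The central step is the following procedure. Appendix \ref{app:levels} explains how its inputs are chosen.

\medskip
\noindent\textbf{Algorithm 1.} \emph{Input:} a binary matrix $Y$, disjoint row sets $I_1,I_2,I_3$, disjoint column sets $A_1,A_2,A_3$, numbers $1\le D_r\le D_c$, and a radius $r$.
\begin{enumerate}
\item If $r>1$, return $V=\{0\}$.
\item Form the directed graph with all arcs $A_1\to I_1\to A_2\to I_2\to A_1$. For an arc $\alpha\to\beta$, let $Y_{\alpha\beta}$ be the table entry indexed by its row and column.
\item Give rows and columns the weights
\[
\omega_i=\Big(D_r+\sum_{j\in A_3}Y_{ij}\Big)^{-1},\qquad \omega_j=\Big(D_c+\sum_{i\in I_3}Y_{ij}\Big)^{-1}.
\]
Set $G_{\beta\alpha}=\omega_\alpha Y_{\alpha\beta}$ on arcs, and $G_{\beta\alpha}=0$ elsewhere.
\item Let $\Pi$ be the spectral projector of $G$ for the eigenvalues of modulus greater than $r$. Return $V=\operatorname{range}(\sP\Pi)$, where $\sP$ is restriction to the coordinates in $A_1$.
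\end{enumerate}

\section{A probabilistic model}\label{sec:model}

We use the model of \cite{MW23}. The row labels $u_1,\dots,u_m\sim q_r$ and the column labels $v_1,\dots,v_n\sim q_c$ are independent elements of $\cL$. Given the labels, the entries of the table $X$ are independent, with $X_{ij}\sim Q(\,\cdot\,|u_i,v_j)$.

A \emph{compressor} $\phi$ is a prefix-free code on $\cX^{m\times n}$ for each $m,n$. It has no access to $(Q,q_r,q_c)$. Its worst-case redundancy is
\[
\Red_{m,n}(\phi)=\sup_{Q,q_r,q_c}\big\{\E\,\len(\phi(X))-H(X)\big\}.
\]
Allowing all injective codes would change this quantity by at most $O(\log 2N)$.

\begin{example}[Planted block]\label{ex:planted}
Take two classes and $\cX=\{0,1\}$. Let $X_{ij}=1$ when $u_i=v_j=1$, and let $X_{ij}$ be a fair bit otherwise. If class $1$ has about $K_r$ rows and $K_c$ columns, an ideal code saves about $K_rK_c$ bits. This saving can be close to $\sqrt{mn}$ while the block is still too small for known efficient algorithms to detect.
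\end{example}

\section{Theoretical analysis}\label{sec:theory}

We first record what is possible with unlimited computation. We then give the lower bound for efficient compressors, and finally the compressor that attains it. The longer proofs are in the appendices.

\subsection{Ideal compression}

\begin{proposition}\label{prop:ideal}
There is a compressor with $\Red_{m,n}(\phi)\le C\log(2mn)$.
\end{proposition}

\begin{proof}
By \eqref{eq:round}, each distribution $p$ among $q_r,q_c,Q(\,\cdot\,|a,b)$ can be rounded to a distribution $p'\ge(1-\frac1{2N})p$ described by $O(\log 2N)$ bits. Since $N+m+n\le3N$, this lowers the probability of any table by a factor of at most $8$. Send the best rounded parameters, followed by the arithmetic code of $X$ under them.
\end{proof}

The same proof applies to stochastic block models. This code can be computed in polynomial time with a $\#\mathrm P$ oracle, so a lower bound for efficient compressors needs a complexity assumption.

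\subsection{Failure of efficient compression schemes}

\begin{assumption}\label{ass:pc}
Along any sequence of sizes tending to infinity, no randomized polynomial-time test solves the following problems with error probabilities whose sum is eventually at most $1/3$.
\begin{enumerate}
\item[(a)] (Planted clique.) Distinguish $G(n,1/2)$ from the same graph with a uniformly placed clique of size $K=o(\sqrt n)$.
\item[(b)] (Bipartite planted clique.) For $\log m\asymp\log n$, distinguish a uniform binary $m\times n$ matrix from the same matrix with a uniformly placed $K_r\times K_c$ submatrix of ones, where $K_r=o(\sqrt m)$ and $K_c=o(\sqrt n)$.
\end{enumerate}
\end{assumption}

Both are standard conjectures; see \cite{BB20}.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, and let $\phi$ have a polynomial-time encoder. Under Assumption \ref{ass:pc}(b),
\[
\liminf\ \frac{\Red_{m,n}(\phi)}{\sqrt{mn}}>0
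\]
along every sequence $m,n\to\infty$ with $\log m\asymp\log n$. For $m=n$, Assumption \ref{ass:pc}(a) suffices.
\end{theorem}

\subsection{Latent-based compression in polynomial time}\label{sec:main}

The following is our main result. It is unconditional.

\begin{theorem}\label{thm:main}
There is a deterministic compressor $\phi$, with encoder and decoder running in time $(2mn)^C$, such that for all $m,n\ge1$ and all $Q,q_r,q_c$,
\[
\E\,\len(\phi(X))\le H(X)+C\sqrt{mn}.
\]
Equivalently, its expected compression rate is at most $H(X)/(mn\log_2|\cX|)+C/\sqrt{mn}$.
\end{theorem}

\begin{remark}\label{rem:exact}
This error term is smaller than the one stated in \cite[Theorem 5.8]{MW23}, for every shape of table. Under the hypotheses of that theorem, however, its proof gives more than its statement: charging each label vector at its own length yields a total redundancy of $O(\log mn)$. One extra bit lets the encoder choose between the two schemes, so both guarantees can be had at once. By Theorem \ref{thm:lower}, the logarithmic bound cannot be expected to hold for all parameters.
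\end{remark}

The proof has an estimation part and a coding part. For the first, a \emph{block array} is a binary matrix $Y$ with at most $m$ rows and at most $n\le m$ columns, whose entries are independent with means $B(u_i,v_j)$. The labels are deterministic, and the values of $B$ are positive multiples of $1/(|\cX|N^2)$. Fix a row class $a$ with $m_a$ rows, and put
\[
\mu_j=B(a,v_j),\qquad \rho=\frac{\sqrt{mn}}{m_a+1}.
\]

\begin{proposition}\label{prop:est}
From a block array and suitable advice, one can compute in polynomial time a vector $\hmu$ with coordinates in $\{B(a,b):b\in\cL\}$ and a positive vector $\nu$ such that
\begin{equation}\label{eq:good}
\sum_j\frac{(\mu_j-\hmu_j)^2}{\hmu_j+\nu_j}\le R,\qquad \|\nu\|_1\le C(1+R),
\end{equation}
where $R\ge0$ is a random variable with $\E R\le C\rho$.
\end{proposition}

When $R$ is small, \eqref{eq:good} still allows $\hmu$ to miss a total mass of order $\sqrt R$. The base compressor reduces the resulting loss to order $R$.

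\begin{lemma}\label{lem:row}
Let $P$ be a product law on $\cX^n$, and let $\mu_f$ be the probability that a row contains $f\in\cF$. Suppose that a profile satisfies \eqref{eq:good}, with the sum taken over $\cF$, and that $\frac12(1\wedge\sqrt R)\le\eta\le1\wedge\sqrt R$. Then
\[
\KL\Big(P\,\Big\|\,\sum_fP(\cE_f)P_f\Big)\le CR .
\]
\end{lemma}

The same tools apply to graphs. In a stochastic block model, the $n$ vertices have i.i.d.\ labels in $\cL$, and edges are conditionally independent with probabilities determined by the two labels.

\begin{corollary}\label{cor:graphs}
Some deterministic polynomial-time compressor has redundancy at most $Cn$ on every stochastic block model with $n$ vertices and $k$ classes. If $k\ge2$ and Assumption \ref{ass:pc}(a) holds, every polynomial-time compressor has worst-case redundancy $\Omega(n)$.
\end{corollary}

\section{Discussion and extensions}\label{sec:disc}

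For polynomially related $m$ and $n$, and subject to the planted clique conjectures, the minimax redundancy of polynomial-time compression is $\Theta(\sqrt{mn})$. Without the time constraint it is at most logarithmic. Three questions remain.

\noindent\emph{Running time.} The exponent depends on $k$ and $|\cX|$, because of the search over advice. The compressor is a theoretical construction and we have not tested it. A practical algorithm with the same guarantee would be valuable.

\noindent\emph{Very thin tables.} Theorem \ref{thm:main} covers every shape, but we do not claim that it is sharp when $n=m^{o(1)}$.

\noindent\emph{Balanced classes.} The lower bound uses rare classes. We do not know the optimal order when all class probabilities are bounded below.

\appendix

\section{Basic facts}

\paragraph{Balanced splits.}
Alon's necklace theorem \cite{Alo87} concerns a linearly ordered set with $k$ classes, each of size divisible by $t$. It states that the set can be cut in at most $(t-1)k$ places, and the pieces distributed into $t$ parts, so that each part receives a $1/t$ share of every class. For arbitrary class sizes, first set aside fewer than $t$ members of each class. We call the result a \emph{balanced split}. For $t\le C$ it is described by $O(\log 2N)$ bits, so it can be given as advice. We always choose it as a function of the labels of the set being split.

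\paragraph{Rounding.}
Let $p$ be a distribution on $s$ points and let $L\ge s$ be an integer. Take the masses $(\lfloor(L-s)p(x)\rfloor+1)/L$ and add the remaining mass to one point. The resulting distribution $p'$ satisfies
\begin{equation}\label{eq:round}
p'\ge(1-s/L)\,p,\qquad p'(x)\in\{1/L,2/L,\dots,1\}.
\end{equation}

\paragraph{Relative entropy.}
For a distribution $p$, a positive vector $p'$, and a set $T$ with $p(T)>0$,
\begin{equation}\label{eq:kl}
p(T)\,\KL\big(p(\cdot|T)\,\big\|\,p'(\cdot|T)\big)\le\sum_{s\in T}\frac{(p_s-p'_s)^2}{p'_s}.
\end{equation}
Indeed, $\psi(x,y)=x\ln(x/y)-x+y$ lies in $[0,(x-y)^2/y]$, and the left side equals $\sum_{s\in T}\psi(p_s,p'_s)-\psi(p(T),p'(T))$.

\begin{lemma}\label{lem:bern}
Let $Z$ be a sum of independent Bernoulli variables with total mean $d$. Let $D\ge1$ and $\omega=1/(Z+D)$. Then
\begin{gather*}
\frac1{d+D}\le\E\omega\le\frac C{d+D},\qquad \E\omega^2+d\operatorname{Var}\omega\le\frac C{(d+D)^2},\\
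\E(Z-2d)_+\le\tfrac14,\qquad \E(d-2Z)_+^2\le C .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\operatorname{Var}Z\le d$ and $\Pr(Z<d/2)\le e^{-d/8}$. The second line follows, using $(Z-2d)_+\le(Z-d)^2/(4d)$. Next, $\omega\le(1+d)/(d+D)$ always, and $\omega\le2/(d+D)$ when $Z\ge d/2$. Hence
\[
\E\Big(\omega-\frac1{d+D}\Big)^2=\frac{\E[(Z-d)^2\omega^2]}{(d+D)^2}\le\frac{4d+d^2(1+d)^2e^{-d/8}}{(d+D)^4}\le\frac{Cd}{(d+D)^4}.
\]
This gives the upper bounds in the first line. The lower bound is Jensen's inequality.
\end{proof}

\section{Proofs for the spectral algorithm}

\begin{lemma}\label{lem:spec}
Apply Algorithm 1 to a block array. Suppose that $I_1,I_2,I_3$ have the same class counts, and so do $A_1,A_2,A_3$. Suppose that class $a$ has $m'\ge1$ rows in $I_2$ and that $\sum_{j\in A_1}\mu_j\le D_r$. Put $d_j=\sum_{i\in I_1}\E Y_{ij}$. There is a power of two $r$, depending on the model and on the entries that the algorithm reads, for which $\dim V\le4k$ and
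\[
\E\min_{y\in V}\sum_{j\in A_1}\frac{(\mu_j-y_j)^2}{d_j+D_c}\le\frac C{m'}\sqrt{\frac{D_r}{D_c}} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: signal and noise.}
Let $\bom_\alpha=\E\omega_\alpha$ and $\Omega=\operatorname{diag}(\bom)$. Write
\[
\tilde G=\Omega^{1/2}G\,\Omega^{-1/2}=M+W,\qquad M=\E\tilde G .
\]
Different columns of $G$ use disjoint entries of $Y$, so they are independent. Also, $\omega_\alpha$ is independent of the entries on the arcs leaving $\alpha$. With $p_{\alpha\beta}=\E Y_{\alpha\beta}$, we therefore have $M_{\beta\alpha}=\sqrt{\bom_\alpha\bom_\beta}\,p_{\alpha\beta}$ on arcs.

Order each of the four vertex sets by class. Because the class counts agree, the four nonzero blocks of $M$ around the cycle are $K,K^{\mathsf T},K,K^{\mathsf T}$ for a single matrix $K$ of rank at most $k$. Thus $MM^{\mathsf T}=M^{\mathsf T}M$. We can write $M=U\Lambda U^*$, where $U$ has at most $4k$ orthonormal columns and $\Lambda$ is diagonal and invertible.

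Let $p_\alpha=(p_{\alpha\beta})_\beta$ and $d_\alpha=\|p_\alpha\|_1$. The count defining $\omega_\alpha$ also has mean $d_\alpha$. Since $p_\alpha p_\alpha^{\mathsf T}\preceq d_\alpha\operatorname{diag}(p_\alpha)$, Lemma \ref{lem:bern} bounds the covariance of column $\alpha$ of $G$ by
\[
\E\omega_\alpha^2\,\operatorname{diag}(p_\alpha)+\operatorname{Var}(\omega_\alpha)\,p_\alpha p_\alpha^{\mathsf T}\preceq C\bom_\alpha^2\operatorname{diag}(p_\alpha).
\]
So column $\alpha$ of $W$ has covariance at most $\operatorname{diag}(S_{\cdot\alpha})$, where $S_{\beta\alpha}=C\bom_\alpha\bom_\beta\,p_{\alpha\beta}$ on arcs and is zero elsewhere. The matrix $S$ has rank at most $4k$, and its entries are at most $C/(D_rD_c)$. Since $\bom_\alpha d_\alpha\le C$, the sum $\sum_\beta S_{\beta\alpha}$ is at most $C/D_c$ if $\alpha$ is a table row, and at most $C/D_r$ if $\alpha$ is a table column.

Put $r_0^2=C_1/\sqrt{D_rD_c}$ with $C_1$ sufficiently large. Let $e$ be the unit vector that is constant on the class-$a$ rows of $I_2$ and zero elsewhere, and write $\bom_a$ for their common mean weight. Regard $\mu$ as a vector supported on $A_1$. Then
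\begin{equation}\label{eq:Me}
Me=\sqrt{m'\bom_a}\;\Omega^{1/2}\mu,\qquad \|Me\|^2\le C,
\end{equation}
because $m'\mu_j\bom_j\le d_j\bom_j\le C$ and $\bom_a\sum_j\mu_j\le C$. We will show that
\begin{equation}\label{eq:goal}
\min_{y\in V}\ m'\bom_a\sum_{j\in A_1}\bom_j(\mu_j-y_j)^2\le Cr_0^2\,\Xi^2
\end{equation}
for a random $\Xi\ge1$ with $\E\Xi^2\le C$. This proves the lemma, since $\bom_a\ge1/(2D_r)$ and $\bom_j\ge1/(d_j+D_c)$. If $r_0>1$, then $V=\{0\}$ suffices by \eqref{eq:Me}. So assume $r_0\le1$.

The column sums of $S^2$ are at most $r_0^4$. For an odd power, write $S^\ell=S\,S^{\ell-1}$ and use either the entry bound on $S$ or the fact that arcs into $A_1$ start at table rows. This gives, for all $\ell\ge1$,
\begin{equation}\label{eq:S}
S_{\beta\alpha}\le r_0^4,\qquad (S^\ell)_{\beta\alpha}\le r_0^{2\ell},\qquad \sum_{\beta\in A_1}(S^\ell)_{\beta\alpha}\le r_0^{2\ell},\qquad \operatorname{tr}S^\ell\le4k\,r_0^{2\ell}.
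\end{equation}

\emph{Step 2: second moments.}
Define the polynomials
\[
\chi(z)=\det(\Id-zW),\qquad F(z)=\chi(z)\big[(\Id-zW)^{-1}-\Id\big].
\]
We claim that for $|z|=1/(2r_0)$,
\begin{equation}\label{eq:second}
\E\big[\,|\chi(z)|^2+\|U^*F(z)U\|_F^2+\|\sP F(z)U\|_F^2\,\big]\le C .
\end{equation}
Both $\chi$ and $F$ are affine in each column of $W$. For a centered vector $w$, the quantity $\E\|b+Lw\|^2$ is increasing in the covariance of $w$. Replacing the columns one at a time, we may therefore assume for \eqref{eq:second} that $W$ has independent centered entries with variances $S_{\beta\alpha}$. Distinct squarefree monomials in these entries are then orthogonal.

The monomials of $\chi$ correspond to families of vertex-disjoint directed cycles. Consequently
\[
\E|\chi|^2\le\prod_{\text{cycles }c}\Big(1+\prod_{(\alpha\to\beta)\in c}|z|^2S_{\beta\alpha}\Big)\le\exp\Big(\sum_{\ell\ge1}|z|^{2\ell}\operatorname{tr}S^\ell\Big)\le C .
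\]
By the cofactor expansion, a monomial of $F_{\beta\alpha}$ consists of a simple path from $\alpha$ to $\beta$ together with cycles disjoint from it and from each other. When $\alpha=\beta$, the path is a cycle through $\alpha$. Each monomial has coefficient $\pm z^{\text{degree}}$. Hence
\[
\E|F_{\beta\alpha}|^2\le C\sum_{\ell\ge1}|z|^{2\ell}(S^\ell)_{\beta\alpha}.
\]
A monomial of an off-diagonal entry determines the two endpoints of its path. So each off-diagonal entry of $F$ is orthogonal to all other entries.

Let $y,y'$ be fixed unit vectors. Using orthogonality off the diagonal and Minkowski's inequality on it, $\E|y^*Fy'|^2\le2\max_{\alpha,\beta}\E|F_{\beta\alpha}|^2$. Similarly,
\[
\E\|\sP Fy'\|^2=\sum_\alpha|y'_\alpha|^2\sum_{\beta\in A_1}\E|F_{\beta\alpha}|^2 .
\]
Both quantities are at most $C$ by \eqref{eq:S}. This proves \eqref{eq:second}.

We now return to the original $W$. By \eqref{eq:S}, $\E\|U^*WU\|_F^2\le Cr_0^4$. Define $\Xi^2$ as $1+r_0^{-4}\|U^*WU\|_F^2$ plus the average over $|z|=1/(2r_0)$ of the bracket in \eqref{eq:second}. Then $\E\Xi^2\le C$. By Parseval's identity, the coefficients of $z^\ell$ in $\chi$, $U^*FU$ and $\sP FU$ have norm at most $\Xi(2r_0)^\ell$.

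\emph{Step 3: the resolvent.}
Since $M$ has at most $4k$ nonzero eigenvalues, there is a power of two $r\in[24r_0\sqrt\Xi,\,Cr_0\sqrt\Xi]$ such that none of them has modulus in $[r/4,4r]$. If $r>1$, then \eqref{eq:goal} again follows from \eqref{eq:Me}.

Otherwise, let $|z|\le2/r$ and $t=4r_0/r$, so that $\Xi t^2\le1/36$. We have $\chi(z)=1+O(z^2)$ and $F(z)=zW+O(z^2)$. Summing the Taylor series gives
\[
|\chi-1|\le2\Xi t^2\le\tfrac1{18},\qquad \|U^*FU\|\le\frac{2\Xi r_0^2}{r}+2\Xi t^2\le\tfrac1{16},\qquad \|\sP FU\|\le2\Xi t .
\]
Thus $\Gamma(z)=(\Id-zW)^{-1}$ is analytic on this disc, and
\[
U^*\Gamma U=\Id+\Delta(z),\qquad \|\Delta(z)\|\le\tfrac18,\qquad \|\sP\Gamma U\|\le1+C\Xi r_0/r .
\]
On the annulus $1/(2r)\le|z|\le2/r$, every diagonal entry $\lambda$ of $\Lambda$ satisfies $|\lambda^{-1}-z|\ge|z|/2$. Therefore, on the annulus,
\begin{equation}\label{eq:inv}
\big\|\big(\Lambda^{-1}-z(\Id+\tau\Delta)\big)^{-1}\big\|\le3/|z|\qquad(0\le\tau\le1).
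\end{equation}
Sylvester's identity gives $\det(\Id-z\tilde G)=\chi(z)\det(\Id-z\Lambda(\Id+\Delta))$. By \eqref{eq:inv}, this has no zero on the annulus. By the argument principle, applied along the homotopy in $\tau$, it has as many zeros in $|z|<1/r$ as $\det(\Id-z\Lambda)$. Hence $\operatorname{rank}\Pi\le4k$.

Finally, $(\Id-z\tilde G)\Gamma U=U(\Id-z\Lambda(\Id+\Delta))$. For $|z|=1/r$ this gives
\[
(\Id-z\tilde G)^{-1}M=\Gamma U\big(\Lambda^{-1}-z(\Id+\Delta)\big)^{-1}U^*,
\]
and so $\|\sP(\Id-z\tilde G)^{-1}M\|\le3r+C\Xi r_0\le C\Xi r_0$. The average of $(\Id-z\tilde G)^{-1}$ over this circle is $\Omega^{1/2}(\Id-\Pi)\Omega^{-1/2}$. Apply the averaged bound to $e$ and use \eqref{eq:Me}. We obtain \eqref{eq:goal} with $y=\sP\Pi\mu$.
\end{proof}

\begin{remark}[Finite precision]\label{rem:prec}
In our application $D_r,D_c$ are rationals of $O(\log 2N)$ bits. For the chosen $r\le1$, the matrix $G$ has no eigenvalue with modulus in $[r/2,2r]$. By Cauchy's formula and Cramer's rule, the rational matrix $\Id-(\Id-(G/r)^L)^{-1}$ is within $2^{\mathrm{poly}(N)}(2/3)^L$ of $\Pi$. We can thus approximate $\sP\Pi$ to exponential accuracy in polynomial time. The span of the top $4k$ left singular vectors of the approximation contains $\sP\Pi\mu$ up to an arbitrarily small inverse-polynomial error. The minimizer in this span has polynomially bounded norm, since it does no worse than $y=0$. So $O(\log 2N)$ bits of advice specify a vector $y$ attaining the bound of Lemma \ref{lem:spec}.
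\end{remark}

\section{Proof of Proposition \ref{prop:est}}\label{app:levels}

We first estimate $\mu$ at a single scale. The values $B(a,b)$, $b\in\cL$, are part of the advice.

\begin{lemma}\label{lem:level}
Let $\sigma$ be one of these values, and put $h_0=\sum_j(\mu_j-\sigma)_+$. With advice, one can compute in polynomial time a vector $\hmu$ with coordinates among these values and a positive vector $\nu$ such that
\[
\sum_j\frac{(\mu_j-\hmu_j)^2}{\sigma+\nu_j}\le R,\qquad \|\nu\|_1\le C(1+h_0+R),\qquad \E R\le C\rho .
\]
\end{lemma}

\begin{proof}
If $m_a<8$, take $\hmu_j=\sigma$, $\nu_j=1$ and $R=n\le8\rho$. Otherwise take a balanced split $A_1,\dots,A_4$ of the columns. For the at most $3k$ columns set aside, the advice gives $\hmu_j=\mu_j$, and we put $\nu_j=1/n$. It suffices to estimate the coordinates in $A_1$: we then permute the four parts and add the bounds.

\emph{Filtering the rows.}
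Let $Y_i$ be row $i$ restricted to $A_4$. Put
\[
T=\sum_{j\in A_4}\Big(\sum_{i:u_i=a}Y_{ij}-2m_a\mu_j\Big)_+,\qquad h=\lceil1+h_0+T/m_a\rceil .
\]
The integer $h$ is given as advice, and $\E T\le n$ by Lemma \ref{lem:bern}. By linear programming, find $\theta$ maximizing
\[
\sum_i\min\{\langle\theta,Y_i\rangle,10\}\quad\text{over}\quad\Theta=\Big\{\theta\in[0,1/h]^{A_4}:\ \sigma\sum_j\theta_j\le1\Big\}.
\]
Keep the rows in $I=\{i:\langle\theta,Y_i\rangle<10\}$. Since $\sum_j\theta_j\mu_j\le1+h_0/h\le2$,
\[
\sum_{i:u_i=a}\langle\theta,Y_i\rangle\le4m_a+T/h\le5m_a .
\]
So $I$ contains at least half of the rows of class $a$.

Now move from $\theta$ to $(1-\eps)\theta+\eps\theta'$, where $\theta'\in\Theta$ and $\eps>0$ is small. The term of a row $i\in I$ changes by at least $\eps(\langle\theta',Y_i\rangle-10)$. Every other term changes by at least $-10\eps$. Optimality therefore gives
\begin{equation}\label{eq:lp}
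\sum_{i\in I}\langle\theta',Y_i\rangle\le10m\qquad\text{for all }\theta'\in\Theta .
\end{equation}
Let $n_b$ be the number of class-$b$ columns in $A_4$, and let $N_{ib}$ be the number of ones that row $i$ has in them. Put $T_b=\sum_i(\E N_{ib}-2N_{ib})_+$. In \eqref{eq:lp}, take $\theta'$ equal to $1/(\sigma n_b+h)$ on these columns and zero elsewhere. We get
\begin{equation}\label{eq:mass}
n_b\sum_{i\in I}B(u_i,b)\le20m(\sigma n_b+h)+T_b .
\end{equation}
By Lemma \ref{lem:bern} and independence, $T'=\sum_bT_b$ has mean and variance at most $Cm$.

\emph{Estimating the profile.}
Condition on the entries in the columns $A_4$. This fixes $h$ and $I$, and the other entries keep their law. Take a balanced split $I_1,\dots,I_4$ of $I$. Each part has $m'\ge\lfloor m_a/8\rfloor\ge(m_a+1)/16$ rows of class $a$. Apply Lemma \ref{lem:spec} and Remark \ref{rem:prec} with
\[
D_r=\sigma n+h,\qquad D_c=D_r\,m/n .
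\]
Round each coordinate of the resulting $y$ to the nearest value $B(a,b)$, and call the result $\hmu$. Rounding at most doubles each error, so
\[
\E\sum_{j\in A_1}\frac{(\mu_j-\hmu_j)^2}{d_j+D_c}\le\frac{C\rho}{m}.
\]
For $j\in A_1$ define
\[
Z_j=\sum_{i\in I_4}Y_{ij},\qquad \nu_j=(Z_j/m-40\sigma)_++h/n .
\]
The variable $Z_j$ has mean $d_j$ and is independent of $\hmu$. Moreover $Z_j+D_c\le41m(\sigma+\nu_j)$. Lemma \ref{lem:bern} now gives
\[
\E R'\le C\rho,\qquad\text{where }R'=\sum_{j\in A_1}\frac{(\mu_j-\hmu_j)^2}{\sigma+\nu_j}.
\]
By \eqref{eq:mass}, $\sum_{j\in A_1}(d_j-20m\sigma)_+\le20kmh+T'$. Hence
\[
\|\nu\|_1\le(1+40k)h+\frac{2T'}m+\frac1m\sum_{j\in A_1}(Z_j-2d_j)_+\le C(1+h_0+R''),
\]
where
\[
R''=\frac T{m_a}+\frac{|T'-\E T'|}m+\frac1m\sum_{j\in A_1}(Z_j-2d_j)_+ .
\]
Removing the conditioning, $\E R''\le n/m_a+C/\sqrt m+n/m\le C\rho$, since $m\ge n$ and $m\ge m_a$. Take $R=R'+R''$.
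\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
Let $\sigma_1>\dots>\sigma_L$ be the distinct values of $B(a,\cdot)$, so that $L\le k$. Take a balanced split of the rows into $k$ batches, and let $J_1$ be the set of all columns.

In round $\ell$, apply Lemma \ref{lem:level} with $\sigma=\sigma_\ell$ to batch $\ell$, restricted to the columns $J_\ell$. Denote the results by $\hmu^\ell,\nu^\ell,R_\ell$, and set
\[
J_{\ell+1}=\{j\in J_\ell:\ \hmu^\ell_j<\sigma_\ell/2\}.
\]
For $j\in J_\ell\setminus J_{\ell+1}$, output $(\hmu_j,\nu_j)=(\hmu_j^\ell,\nu_j^\ell)$. The set $J_{L+1}$ is empty, so every column receives an output.

The set $J_\ell$ is independent of batch $\ell$, and $\lfloor m_a/k\rfloor+1\ge(m_a+1)/k$. Hence $\E R_\ell\le C\rho$. A column output in round $\ell$ has $\hmu_j+\nu_j\ge(\sigma_\ell+\nu_j^\ell)/2$. So the first bound in \eqref{eq:good} holds with $R=2\sum_\ell R_\ell$.

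Let $h_\ell=\sum_{j\in J_\ell}(\mu_j-\sigma_\ell)_+$, so that $h_1=0$. A column contributing to $h_{\ell+1}$ has $\mu_j\ge\sigma_\ell>2\hmu_j^\ell$. Either $\mu_j\le\nu_j^\ell$, or else
\[
\frac{(\mu_j-\hmu_j^\ell)^2}{\sigma_\ell+\nu_j^\ell}\ge\frac{\mu_j}8 .
\]
Therefore $h_{\ell+1}\le8R_\ell+\|\nu^\ell\|_1\le C(1+h_\ell+R_\ell)$. There are at most $k$ rounds, so $\|\nu\|_1\le\sum_\ell\|\nu^\ell\|_1\le C(1+R)$.
\end{proof}

\section{Proofs for latent-based encoders}

\subsection{Proof of Lemma \ref{lem:row}}

Since the sets $\cE_f$ are disjoint, the divergence equals $\sum_fP(\cE_f)\KL(P(\cdot|\cE_f)\|P_f)$. Both laws in each term are products, and they agree on the column of $f$.

For any other column $j$, let $T_{f,j}$ be the set of pairs $g\succ f$ in column $j$. Let $\pi_{f,j}$ be the probability that $f$ is the first pair contained in the row once column $j$ is deleted. Then
\[
P(\cE_f)=\pi_{f,j}\,\mu(T_{f,j}),\qquad \pi_{f,j}\le\mu_f,\qquad \sum_f\pi_{f,j}\le1 .
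\]
Applying \eqref{eq:kl} on each $T_{f,j}$, the divergence is at most
\begin{equation}\label{eq:first}
\sum_{g\in\cF}\Big(1\wedge\sum_{f\prec g}\mu_f\Big)\frac{(\mu_g-\tmu_g)^2}{\tmu_g}.
\end{equation}

We claim that the factor in parentheses is at most $Ct_g$. This is clear if $t_g\ge1/2$. Otherwise $\eta<1/2$, so $R<1$, $\|\nu\|_1\le C$ and $\sqrt R\le2\eta\le2t_g$. For $f\prec g$ we have $\hmu_f\le t_g(\hmu_f+\nu_f)$, and hence $\hmu_f\le2t_g\nu_f\le\nu_f$. By Cauchy--Schwarz and \eqref{eq:good},
\[
\sum_{f\prec g}\mu_f\le2t_g\|\nu\|_1+\sqrt{2R\|\nu\|_1}\le Ct_g .
\]
This proves the claim. Thus \eqref{eq:first} is at most
\[
C\sum_g\frac{(\mu_g-\tmu_g)^2}{\hmu_g+\nu_g}\le C\big(R+\eta^2\|\nu\|_1\big)\le C\big(R+(1\wedge R)(1+R)\big)\le CR .\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We may assume $m\ge n$ and $m\ge2$. The encoder may use one flag bit to send the table uncompressed, so its length is always $O(N)$. Round each $Q(\,\cdot\,|a,b)$ by \eqref{eq:round} with $L=|\cX|N^2$. This changes the law of $X$ by at most $1/N$ in total variation, and hence changes both the expected length and the entropy by $O(1)$. We may therefore assume that $Q$ takes values on this grid.

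Fix one half $I$ of the rows. The other half, which has $m_0\ge m/3$ rows, is used for training.

\emph{Profiles.}
Condition on $v$ and on the training labels. For each $s\in\cX$, the indicators $\mathbf 1\{X_{ij}=s\}$ in the training half form a block array. For each class $a$, apply Proposition \ref{prop:est} to these $|\cX|$ arrays and concatenate the outputs. Let $R_a$ be the sum of the $|\cX|$ error variables, plus $1/N$. We obtain vectors $\hmu,\nu$ on $\cF$ satisfying \eqref{eq:good} with $R=R_a$.

Put $\gamma=\lceil\|\nu\|_1\rceil$ and replace each $\nu_f$ by $(\gamma/n)\lceil n\nu_f/\gamma\rceil$. This preserves \eqref{eq:good}, with a larger constant. The advice also supplies a power of two $\eta$ as required in Lemma \ref{lem:row}.

Each profile has a self-delimiting description of $O(n+\log 2N)$ bits. Indeed, $\hmu$ takes at most $k|\cX|$ grid values, and $\gamma$ and $1/\eta$ are polynomially bounded. The integers $\lceil n\nu_f/\gamma\rceil$ have sum $O(n)$ and can be written in unary.

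The number $m_a$ of training rows of class $a$ is binomial, so $q_r(a)\,\E[1/(m_a+1)]\le1/(m_0+1)$. Consequently
\begin{equation}\label{eq:avg}
\sum_aq_r(a)\,\E R_a\le C\sqrt{n/m}.
\end{equation}

\emph{Mixture weights.}
The $k$ profiles define $n_*=kn|\cX|$ product laws. The log-likelihood of the rows in $I$ is concave in the mixture weights, so we can maximize it to within one bit in polynomial time. Replace the weights $\lambda_f$ by weights proportional to the integers $\lceil m\lambda_f\rceil$. This costs at most $m\log_2(1+n_*/m)\le2n_*$ bits of log-likelihood. The integers have sum at most $m+n_*$, so their Elias codes take at most
\[
n_*+2n_*\log_2(2+m/n_*)\le C\sqrt{mn}
\]
bits. Send the profiles, these integers, and the arithmetic code of the rows in $I$. All the conditional probabilities needed for encoding and decoding are rationals computable in polynomial time.

\emph{Expected length.}
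Let $P^{a}$ be the law of a class-$a$ row given $v$, and put $P^v=\sum_aq_r(a)P^a$. Let $\hat P^a$ be the mixture that Lemma \ref{lem:row} provides for $P^a$. The law $\hat P=\sum_aq_r(a)\hat P^a$ is one of the mixtures over which we optimized. The length spent on $I$ is therefore at most
\[
C\sqrt{mn}+\sum_{i\in I}\log_2\frac1{\hat P(X_i)} .
\]
Given $v$, the rows $X_i$ with $i\in I$ have law $P^v$ and are independent of $\hat P$. By convexity, Lemma \ref{lem:row} and \eqref{eq:avg},
\[
\E\,\KL(P^v\|\hat P)\le C\sum_aq_r(a)\,\E R_a\le C\sqrt{n/m}.
\]
Adding the two halves, the expected length is at most
\[
m\,\E H(P^v)+C\sqrt{mn}=H(X\mid v)+C\sqrt{mn}\le H(X)+C\sqrt{mn}.
\]
There are polynomially many advice strings, and the encoder keeps the best one for each half. \qed

\subsection{Proof of the upper bound in Corollary \ref{cor:graphs}}

Round the edge probabilities as above, and divide the vertices into halves $V_1,V_2$. The edges between the halves form a table. Theorem \ref{thm:main} encodes it within $O(n)$ bits of its entropy, and so within $O(n)$ bits of its entropy given the labels.

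To encode the graph inside $V_1$, compute profiles from the table with rows $V_2$ and columns $V_1$, as in Appendix \ref{app:main} but with $\eta=1$. Transmit them in $O(n)$ bits. For each $i\in V_1$, send the best class $a$, and then encode the edges from $i$ to earlier vertices of $V_1$. Use the product law obtained by normalizing $\hmu+\nu$ of class $a$ in each column.

Given the labels, these edges are independent of the profiles. By \eqref{eq:kl} and \eqref{eq:good}, the choice $a=u_i$ exceeds their conditional entropy by at most $C(1+R_{u_i})$ bits. The bound on $\E R_a$ given the labels depends only on the labels in $V_2$. So, as in \eqref{eq:avg}, the total expected excess is $O(n)$. Treat $V_2$ symmetrically. The three conditional entropies add up to at most the entropy of the graph. \qed

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to consider two classes and binary tables. Suppose that $r=\Red_{m,n}(\phi)=o(\sqrt N)$ along a subsequence. Put
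\[
\delta=\max\big\{(r/\sqrt N)^{1/3},\,(m\wedge n)^{-1/4}\big\},\qquad K_r=\lceil\delta\sqrt m\rceil,\qquad K_c=\lceil\delta\sqrt n\rceil .
\]
Then $K_r=o(\sqrt m)$ and $K_c=o(\sqrt n)$, while $r$, $K_r\log m$ and $K_c\log n$ are all $o(K_rK_c)$.

Let $\eps=1/128$, and let $P$ be the law of Example \ref{ex:planted} with $q_r(1)=\eps K_r/m$ and $q_c(1)=\eps K_c/n$. With probability $1-o(1)$, both planted sides are within a factor of two of their means. On this event, for large sizes,
\[
-\log_2P(X)\le-\log_2P(X,u,v)\le N-\frac{\eps^2K_rK_c}{4}+O(K_r\log m+K_c\log n)\le N-\frac{\eps^2K_rK_c}{5}.
\]
Let $T=\len(\phi(X))+\log_2P(X)$. Then $\E T\le r$, and Kraft's inequality gives $\E2^{-T}\le1$. Since $(-T)_+\le2^{-T}$, we get $\E T_+\le r+1$. By Markov's inequality, $\len(\phi(X))\le N-7$ with probability $1-o(1)$ under $P$. For a uniform table, Kraft's inequality bounds the probability of this event by $2^{-7}$.

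Now take an instance of problem (b). Keep each row and each column independently with probability $\eps$, and resample every entry that is not in both a kept row and a kept column. Declare the instance planted if the resulting table compresses to at most $N-7$ bits.

A uniform matrix stays uniform. A planted matrix becomes one with a uniformly placed block, whose sides have laws $\mathrm{Bin}(K_r,\eps)$ and $\mathrm{Bin}(K_c,\eps)$. Under $P$ the sides have laws $\mathrm{Bin}(m,\eps K_r/m)$ and $\mathrm{Bin}(n,\eps K_c/n)$. The total variation distance between $\mathrm{Bin}(L,p)$ and $\mathrm{Poi}(Lp)$ is at most $p$ \cite{BH84}. So the two laws of the table are within $4\eps$ of each other. The errors of our test sum to at most $5/128+o(1)$, which contradicts Assumption \ref{ass:pc}(b).

For $m=n$, put $K=K_r$ and start from problem (a) with $2n$ vertices and clique size $2K$. Take the block of the adjacency matrix between the first $n$ and the last $n$ vertices. In the planted case, each side $K'$ of the block of ones is hypergeometric, with mean $K$ and variance at most $K/2$. By Pinsker's inequality, the distance between $\mathrm{Poi}(\eps K')$ and $\mathrm{Poi}(\eps K)$ is at most $|K'-K|\sqrt{\eps/(2K)}$, whose mean is at most $\sqrt\eps/2$. The errors of the same test therefore sum to at most $5/128+\sqrt\eps+o(1)<1/3$.
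\end{proof}

\begin{proof}[Proof of the lower bound in Corollary \ref{cor:graphs}]
Suppose the redundancy $r$ is $o(n)$ along a subsequence, and define $K=K_r$ as above with $m=n$. Use the block model in which class $1$ has probability $\eps K/n$ and forms a clique, and all other edges have probability $1/2$. With probability $1-o(1)$, we have $-\log_2P(X)\le\binom n2-\eps^2K^2/10$. As before, the codeword then has at most $\binom n2-7$ bits with probability $1-o(1)$, whereas this has probability at most $2^{-7}$ under $G(n,1/2)$.

Given an instance of problem (a), keep each vertex with probability $\eps$ and resample all edges that meet a discarded vertex. In the planted case the result is within $2\eps$ of this block model. We obtain a test whose errors sum to at most $3/128+o(1)$, contradicting Assumption \ref{ass:pc}(a).
\end{proof}

\end{document}
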